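\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Flim}{Flim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Ramsey's theorem and the isometry groups of Fra\"iss\'e Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kawach and L\'opez-Abad that the multi-isometry groups of several Fra\"iss\'e Fr\'echet spaces are extremely amenable. For the two spaces of almost universal disposition and all their truncations, we use only the finite Ramsey theorem, applied to one explicit embedding whose coordinates are indexed by a ball in an ordered free group. In particular, we recover the extreme amenability of the isometry group of the Gurarij space without the Dual Ramsey Theorem. The Fr\'echet-Hilbert and Fr\'echet-$L_p$ limits are identified as products, which reduces these cases to the classical results on $L_p[0,1]$.
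\end{abstract}

\maketitle

\section{Introduction}

A Banach space is \emph{approximately ultrahomogeneous} if every linear isometry between two of its finite-dimensional subspaces is a norm limit of restrictions of surjective linear isometries. Hilbert spaces have this property, and by a theorem of Lusky \cite{Lusky} so does $L_p=L_p[0,1]$ when $1\le p<\infty$ and $p\notin\{4,6,8,\dots\}$ (see \cite[Section 2]{FLMT} for this formulation). Another example is the Gurarij space $\GG$, which moreover contains an isometric copy of every finite-dimensional normed space \cite{KS}.

There are similar objects among Fr\'echet spaces with a fixed sequence of seminorms. Bargetz, K\k{a}kol and Kubi\'s \cite{BKK} equipped $\GG^\omega$ with two such sequences, one increasing and one not, each giving a space of almost universal disposition. Kawach and L\'opez-Abad \cite{KL} then developed a Fra\"iss\'e theory which produces these two spaces, as well as analogues of the Hilbert and $L_p$ spaces.

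A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space fixes a point. The group $\Iso(L_p)$, with the strong operator topology, is extremely amenable for all $1\le p<\infty$. This is due to Gromov and Milman \cite{GM} for $p=2$ and to Giordano and Pestov \cite{GP} for the other values. Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo \cite{BLLM} proved the same for $\Iso(\GG)$, by deriving an approximate Ramsey property of normed spaces from the Dual Ramsey Theorem of Graham and Rothschild. The main theorem of \cite{KL}, restated below as Theorem \ref{main}, extends these results to the Fr\'echet spaces just mentioned. Its proof starts from the approximate Ramsey properties of \cite{BLLM,FLMT}. It transfers them to seminormed spaces, to products and then to multi-seminormed spaces, and it ends with a Kechris-Pestov-Todor\v{c}evi\'c correspondence.

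Here we give a direct proof. Given finitely many isometries of a space $E$, let the free group on them act on $E$, and send a vector $x$ to the family $(w(a)\,ax)_a$. The index $a$ runs over the free group, and the weight $w$ decreases slowly from $1$ to $0$ with the length of $a$. For the supremum seminorms this is an isometric embedding, and it turns each of the given isometries into a translation of the indices, up to a small error. Translations preserve a linear order on the free group, so the ordinary Ramsey theorem applies. The construction treats all the seminorms at once. It settles the case of the spaces of \cite{BKK} and their truncations without assuming any Ramsey or fixed point property of $\GG$.

The remaining spaces turn out to be products of $L_p$ spaces. For them we quote \cite{GM,GP}, which take the place of the equivalent Ramsey properties quoted in \cite{KL}. From \cite{KL} we take the definitions, but no results.

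Several ingredients have precedents. Pestov deduced the extreme amenability of $\operatorname{Aut}(\mathbb Q,<)$ from Ramsey's theorem \cite{P98}, and used free groups of isometries in his study of the Urysohn space \cite{P07}. Applying Ramsey's theorem to the spreads of a fixed vector is a method of Matou\v{s}ek and R\"odl \cite{MR}, and slowly varying coefficients appear in Gowers' work on $c_0$ \cite{Gowers}. We are not aware of an earlier occurrence of the combination in Proposition \ref{ramsey}.

The paper has three further sections. Section 2 describes the spaces and draws two consequences from their homogeneity. Section 3 contains the Ramsey argument and the proof of the theorem. Section 4 comments on the scope of the method.

\section{Fra\"iss\'e Fr\'echet spaces}

We write $\omega=\{0,1,\dots\}$ and $\N=\omega\setminus\{0\}$, and we identify $N\in\N$ with $\{0,\dots,N-1\}$. A \emph{multi-seminormed space} of length $\lambda$, where $1\le\lambda\le\omega$, is a vector space $E$ with a sequence $(\|\cdot\|_n)_{n<\lambda}$ of seminorms. It is \emph{graded} if the sequence is non-decreasing, and it is a \emph{Fr\'echet space} if its topology is Hausdorff and complete. For $1\le\alpha\le\lambda$, let $E_\alpha$ be $E$ with only its first $\alpha$ seminorms. Let $\ell_\infty^N(E)$ be $E^N$ with the seminorms $\|(x_i)_{i<N}\|_n=\max_{i<N}\|x_i\|_n$. It is graded when $E$ is.

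Let $1\le m\le\omega$. A linear map $u$, not necessarily injective, is \emph{$m$-isometric} if $\|ux\|_n=\|x\|_n$ for all $x$ and all $n<m$. For a linear map $u$ defined on a subspace $X$, we write
\[
\|u\|_{X,m}\le\varep \quad\text{to mean that}\quad \|ux\|_n\le\varep\|x\|_n \text{ for all } x\in X \text{ and } n<m.
\]
A \emph{multi-isometry} is a linear bijection preserving all the seminorms. The multi-isometries of $E$ onto itself form a topological group $\Iso(E)$ under pointwise convergence; this group need not be Hausdorff. Each neighbourhood of the identity contains a set
\[
U(X,m,\varep)=\{g\in\Iso(E):\|g-\id\|_{X,m}\le\varep\},
\]
where $X\subseteq E$ is finite-dimensional, $m\le\lambda$ is finite and $\varep>0$. Note that $\Iso(E)\subseteq\Iso(E_\alpha)$.

We begin with products of Banach spaces.

\begin{lem}\label{product}
Let $(B_n)_{n<\omega}$ be approximately ultrahomogeneous Banach spaces, and give $P=\prod_n B_n$ the seminorms $\|x\|_n=\|x(n)\|_{B_n}$. Let $1\le m\le\omega$.
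\begin{enumerate}[(a)]
\item If $X$ is a multi-seminormed space and $X/\ker\|\cdot\|_n$ embeds isometrically into $B_n$ for each $n<m$, then there is an $m$-isometric map $X\to P$.
\item If $X\subseteq P$ is finite-dimensional, $u:X\to P$ is $m$-isometric and $\varep>0$, then $\|g-u\|_{X,m}\le\varep$ for some $g\in\Iso(P)$.
\item $\Iso(P)$ is the topological group $\prod_n\Iso(B_n)$, acting coordinatewise.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the given embeddings as the first $m$ coordinates and $0$ for any others. In (b), for each $n<m$ the rule $x(n)\mapsto(ux)(n)$ is a well-defined linear isometry on a finite-dimensional subspace of $B_n$. Approximate it within $\varep$ by $g_n\in\Iso(B_n)$, put $g_n=\id$ for $n\ge m$, and let $g=(g_n)_n$. For (c), the same rule shows that each $g\in\Iso(P)$ acts on the $n$th coordinate by a linear isometry of $B_n$, which is onto because $g$ is. Pointwise convergence in $\Iso(P)$ is then pointwise convergence in each factor.
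\end{proof}

The theorem concerns the following spaces.

\begin{ex}\label{spaces}
\begin{enumerate}[(1)]
\item Let $(\|\cdot\|_n)_{n<\omega}$ be the graded sequence of seminorms on $\GG^\omega$ constructed in \cite{BKK}, and let $\|x\|_n'=\|x(n)\|_\GG$. With either sequence, $E=\GG^\omega$ has two properties.
\begin{enumerate}
\item[(G1)] Every finite-dimensional multi-seminormed space $Z$ of length $\omega$, assumed graded if $E$ is graded, admits an $\omega$-isometric map into $E$.
\item[(G2)] If $Y\subseteq E$ is finite-dimensional, $u:Y\to E$ is $\omega$-isometric and $\varep>0$, then $\|g-u\|_{Y,\omega}\le\varep$ for some $g\in\Iso(E)$.
\end{enumerate}
For the graded sequence, (G1) is the isometric universality proved in \cite[Section 4]{BKK}, applied to $Z/\bigcap_n\ker\|\cdot\|_n$, and (G2) is \cite[Proposition 4.1]{BKK}. For the other sequence, both follow from Lemma \ref{product}.

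\item Let $(p_n)_{n<\omega}$ be a sequence in $[1,\infty[\,\setminus\{4,6,8,\dots\}$. The class $\M^{(p_n)}_{<\omega}$ consists of the finite-dimensional multi-seminormed spaces $X$ of finite length such that each $X/\ker\|\cdot\|_n$ embeds isometrically into $L_{p_n}$. Its Fra\"iss\'e limit $E=\Flim(\M^{(p_n)}_{<\omega})$ is a separable Fr\'echet space of length $\omega$. We need only the following part of its definition.
\begin{enumerate}
\item[(F1)] Up to multi-isometry, the members of the class are the spaces $X_m$ with $X\subseteq E$ finite-dimensional and $m\in\N$.
\item[(F2)] If $X\subseteq E$ is finite-dimensional, $m\in\N$, $u:X\to E$ is injective and $m$-isometric, and $\varep>0$, then $\|g-u\|_{X,m}\le\varep$ for some $g\in\Iso(E)$.
\end{enumerate}

\item The class $\M^{\mathcal H}_{<\omega}$ of finite-dimensional spaces with finitely many Hilbertian seminorms is the class in (2) with $p_n=2$ for all $n$.
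\end{enumerate}
\end{ex}

The next lemma lets us imitate, inside $\Iso(E)$, any finite configuration of maps into $\ell_\infty^N(E)$. The use of a sum for the higher seminorms is borrowed from \cite[Lemma 3.7]{KL}.

\begin{lem}\label{transfer}
Suppose $E$ satisfies {\rm(G1)} and {\rm(G2)}. Let $Y\subseteq E$ be finite-dimensional, let $m,N\in\N$ and $\varep>0$, and let $(u_s)_{s\in S}$ be a finite family of $m$-isometric maps $Y\to\ell_\infty^N(E)$. Then there are $g_s\in\Iso(E)$, $s\in S$, such that
\[
\|g_sy-g_tz\|_n\le\|u_sy-u_tz\|_n+\varep(\|y\|_n+\|z\|_n)
\]
for all $s,t\in S$, $y,z\in Y$ and $n<m$.
\end{lem}

\begin{proof}
On $Z=Y^S$ define
\[
\|(y_s)_s\|_n=\Big\|\sum_s u_sy_s\Big\|_n\quad(n<m),\qquad\qquad
\|(y_s)_s\|_n=\sum_s\|y_s\|_n\quad(n\ge m).
\]
The coordinate inclusions $i_s:Y\to Z$ are $\omega$-isometric. If $E$ is graded then so is $Z$; the step from $m-1$ to $m$ follows from the triangle inequality. Take an $\omega$-isometric map $j:Z\to E$ by (G1), and then $g_s\in\Iso(E)$ with $\|g_s-ji_s\|_{Y,\omega}\le\varep$ by (G2). Since $\|ji_sy-ji_tz\|_n=\|u_sy-u_tz\|_n$ for $n<m$, the estimate follows.
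\end{proof}

The other spaces are identified by the usual approximate back-and-forth argument, as in \cite{KS} and \cite[Proposition 3.4]{KL}. We include it for completeness.

\begin{prop}\label{identify}
The space $E=\Flim(\M^{(p_n)}_{<\omega})$ is multi-isometric to $P=\prod_nL_{p_n}$.
\end{prop}

\begin{proof}
By (F1) and Lemma \ref{product}(a), for every $m\in\N$, each finite-dimensional subspace of either space admits an $m$-isometric map into the other. Moreover, both spaces satisfy (F2) without the injectivity assumption. For $P$ this is Lemma \ref{product}(b) together with Lusky's theorem. For $E$, apply (F2) to a complement in $X$ of $X\cap\bigcap_{n<m}\ker\|\cdot\|_n$.

We construct finite-dimensional subspaces $V_k\subseteq V_{k+2}$, lying in $E$ for even $k$ and in $P$ for odd $k$, and $(k+1)$-isometric maps $u_k:V_k\to V_{k+1}$ such that
\[
\|u_{k+1}u_k-\id\|_{V_k,k+1}\le2^{-k}.
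\]
Start with $V_0$ and $V_1$ trivial. Given $u_k$, take a $(k+2)$-isometric map $\theta$ from $V_{k+1}$ into the space containing $V_k$. Choose a multi-isometry $g$ of that space with $\|g-\theta u_k\|_{V_k,k+1}\le2^{-k}$, and put $u_{k+1}=g^{-1}\theta$. Let $V_{k+2}$ be spanned by $V_k$, $u_{k+1}(V_{k+1})$ and the next term of a fixed dense sequence of that space.

On $V_k$ we have
\[
u_{k+2}-u_k=u_{k+2}(\id-u_{k+1}u_k)+(u_{k+2}u_{k+1}-\id)u_k,
\]
so $\|u_{k+2}-u_k\|_{V_k,k+1}\le\frac32\,2^{-k}$. Hence the even and the odd $u_k$ converge pointwise on dense subspaces, and their limits extend to $\omega$-isometric maps $u:E\to P$ and $v:P\to E$. Each $u_k$ is within $2^{1-k}$ of its limit in the sense of $\|\cdot\|_{V_k,k+1}$. For even $k$, the identity
\[
vu-\id=v(u-u_k)+(v-u_{k+1})u_k+(u_{k+1}u_k-\id)
\]
now gives $\|vu-\id\|_{V_k,k+1}\le2^{2-k}$. Thus $vu=\id$, and symmetrically $uv=\id$.
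\end{proof}

\section{An approximate Ramsey theorem}

We will use the easy half of a standard characterization of extreme amenability (see \cite[Chapter 2]{Pestov}).

\begin{lem}\label{criterion}
Let $G$ be a topological group. Suppose that for every finite $F\subseteq G$, every neighbourhood $U$ of the identity and every finite colouring of $G$, there are $g\in G$ and a colour class $C$ with $gF\subseteq CU$. Then $G$ is extremely amenable.
\end{lem}

\begin{proof}
Let $G$ act continuously on a compact Hausdorff space $K$. Fix $p\in K$, a finite $F\subseteq G$ containing the identity, and a symmetric entourage $V$ of $K$. By compactness there is a neighbourhood $U$ of the identity such that $(u^{-1}q,q)\in V$ for all $u\in U$ and $q\in K$. Partition $K$ into finitely many $V$-small sets, and colour $h\in G$ by the piece containing $h^{-1}p$.

The hypothesis gives $g$ with $gf=h_fu_f$ for $f\in F$, where $u_f\in U$ and the $h_f$ share a colour. Put $q=g^{-1}p$. Then $f^{-1}q=u_f^{-1}h_f^{-1}p$ is $V$-close to $h_f^{-1}p$, and the latter points are pairwise $V$-close. Hence $(f^{-1}q,q)\in V\circ V\circ V$ for all $f\in F$. The points $q$ form a net indexed by the pairs $(F,V)$, and any cluster point of this net is fixed by $G$.
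\end{proof}

The next fact is classical.

\begin{lem}\label{order}
A finitely generated free group has a linear order such that $a<b$ implies $ac<bc$.
\end{lem}

\begin{proof}
List the reduced words by non-decreasing length, and insert them one at a time into a linear order. We maintain the condition that for each generator or inverse generator $\sigma$, the partial map $b\mapsto b\sigma$ on the words inserted so far is increasing. A new non-empty word $a$ has exactly one earlier neighbour $b$ in the Cayley tree, say $a=b\sigma$. So only the partial map for $\sigma$ and its inverse are affected. Place $a$ above the existing words $b'\sigma$ with $b'<b$, and below those with $b'>b$. This is possible because that partial map was increasing. In the resulting order, right multiplication by each $\sigma$ is increasing.
\end{proof}

We come to the main step, in which no assumption is made on the space.

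\begin{prop}\label{ramsey}
Let $E$ be a multi-seminormed space of length $\lambda$, let $F\subseteq\Iso(E)$ be finite, and let $\varep>0$ and $r\in\N$. There are $N\in\N$ and a finite family $(\gamma_s)_{s\in S}$ of $\lambda$-isometric maps $E\to\ell_\infty^N(E)$ with the following property. For every $r$-colouring of $S$ there are elements $s$ and $s_f$ $(f\in F)$ of $S$, all of one colour, such that
\[
\|\gamma_sf-\gamma_{s_f}\|_{E,\lambda}\le\varep\quad\text{for every } f\in F.
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be the free group on letters $\hat f$, $f\in F$, ordered as in Lemma \ref{order}. Let $\pi:\Gamma\to\Iso(E)$ be the homomorphism with $\pi(\hat f)=f$. Fix an integer $L\ge1/\varep$, write $|a|$ for the word length, and put
\[
w(a)=\max\{0,\,1-|a|/L\},\qquad B=\{a:|a|<L\},\qquad A=\{a:|a|\le L\}.
\]
Then $w$ vanishes outside $B$, and $|w(a)-w(a\hat f)|\le\varep$ for all $a\in\Gamma$ and $f\in F$.

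By Ramsey's theorem, choose $N$ such that every $r$-colouring of the $|B|$-element subsets of $N$ has a homogeneous set of size $|A|$. Let $S$ be the set of strictly increasing maps $s:B\to N$, which we identify with their ranges. Define $\gamma_s:E\to\ell_\infty^N(E)$ by
\[
(\gamma_sx)_{s(b)}=w(b)\,\pi(b)x\quad(b\in B),\qquad\qquad(\gamma_sx)_i=0\quad(i\notin s(B)).
\]
This map is $\lambda$-isometric, since each $\pi(b)$ is a multi-isometry and $0\le w\le1=w(1)$.

Given an $r$-colouring of $S$, let $t:A\to N$ be the increasing map onto a homogeneous set of size $|A|$. For $b\in B$ and $f\in F$ put
\[
s(b)=t(b),\qquad s_f(b)=t(b\hat f^{-1}).
\]
These maps are defined because $B\hat f^{-1}\subseteq A$, and they are increasing because the order is right-invariant. Their ranges lie in $t(A)$, so they all have the same colour.

Let $x\in E$. Both $\gamma_sfx$ and $\gamma_{s_f}x$ vanish outside $t(A)$. For $a\in A$, their coordinates at $t(a)$ are respectively
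\[
w(a)\,\pi(a)fx\qquad\text{and}\qquad w(a\hat f)\,\pi(a\hat f)x=w(a\hat f)\,\pi(a)fx.
\]
This remains true when $a\notin B$ or $a\hat f\notin B$, since the coordinate and the weight in question are then both zero. Therefore, for every $n<\lambda$,
\[
\|\gamma_sfx-\gamma_{s_f}x\|_n=\max_{a\in A}|w(a)-w(a\hat f)|\,\|x\|_n\le\varep\|x\|_n.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 4.8]{KL}. The notation is that of Example \ref{spaces}.

\begin{thm}[Kawach and L\'opez-Abad]\label{main}
With the topology of pointwise convergence, each of these groups is extremely amenable:
\begin{enumerate}[(1)]
\item $\Iso(\GG^\omega,(\|\cdot\|_n)_{n<\alpha})$ and $\Iso(\GG^\omega,(\|\cdot\|'_n)_{n<\alpha})$, for $1\le\alpha\le\omega$;
\item $\Iso(\Flim(\M^{\mathcal H}_{<\omega}))$;
\item $\Iso(\Flim(\M^{(p_n)}_{<\omega}))$, for every sequence $(p_n)$ in $[1,\infty[\,\setminus\{4,6,8,\dots\}$.
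\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $E$ be $\GG^\omega$ with either full sequence of seminorms, and let $G=\Iso(E_\alpha)$. We verify the hypothesis of Lemma \ref{criterion}. Fix a finite $F\subseteq G$, a colouring $c:G\to r$, and a set $U=U(X,m,3\varep)\subseteq G$ with $X$ finite-dimensional and $m\le\alpha$ finite.

Apply Proposition \ref{ramsey} to $E_\alpha$, $F$, $\varep$ and $r$ to obtain $(\gamma_s)_{s\in S}$. The restrictions of these maps to $Y=X+\sum_{f\in F}f(X)$ are $m$-isometric, so Lemma \ref{transfer} provides corresponding elements $g_s\in\Iso(E)\subseteq G$. Colour $s\in S$ by $c(g_s)$, and let $s$ and $s_f$ be given by Proposition \ref{ramsey}. For $f\in F$, $x\in X$ and $n<m$,
\[
\|g_sfx-g_{s_f}x\|_n\le\|\gamma_sfx-\gamma_{s_f}x\|_n+2\varep\|x\|_n\le3\varep\|x\|_n.
\]
Thus $g_{s_f}^{-1}g_sf\in U$. The elements $g_{s_f}$ lie in a single colour class $C$, so $g_sF\subseteq CU$, as required.

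(2) and (3). The first is a special case of the second. By Proposition \ref{identify} and Lemma \ref{product}(c), the group in (3) is isomorphic as a topological group to $\prod_n\Iso(L_{p_n})$. Each factor is extremely amenable \cite{GM,GP}. Let the product act continuously on a non-empty compact Hausdorff space, and let $K_j$ be the closed set of points fixed by the first $j$ factors. The next factor commutes with these, so it leaves $K_j$ invariant. By induction every $K_j$ is non-empty. A point of $\bigcap_jK_j$ is fixed by a dense subgroup, and hence by the whole product.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{main}(1) applies verbatim to any space satisfying (G1) and (G2). One such space is $\GG$ itself, provided that (G1) is asked only of spaces $Z$ with a single seminorm and Lemma \ref{transfer} is read with $m=1$ and no higher seminorms. So the extreme amenability of $\Iso(\GG)$, first proved in \cite{BLLM}, is also a consequence of the finite Ramsey theorem.

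The supremum seminorms are essential in Proposition \ref{ramsey}. To run the same construction with $\ell_p$-sums, one would need a unit vector $w\in\ell_p(\Gamma)$ that is almost invariant under the generators. Such vectors do not exist when $\Gamma$ has rank at least two and $p<\infty$, because $\Gamma$ is not amenable. This is why parts (2) and (3) still rest on \cite{GM,GP}, whose proofs use concentration of measure.

\begin{prob}
Can the extreme amenability of $\Iso(L_p)$, $1\le p<\infty$, be obtained by applying Ramsey's theorem to the spreads of a single embedding?
\end{prob}

\end{document}
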